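\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\BL}{BL}
\DeclareMathOperator{\Lip}{Lip}

\newcommand{\bvmu}{\mathbf{v}^{\mu}}
\newcommand{\bvnu}{\mathbf{v}^{\nu}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Td}{\mathbb{T}^{d}}
\newcommand{\W}{\mathcal{W}_p}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\gen}[1]{$(\mathrm{A}_{#1}^{\mathrm{gen}})$}

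\begin{document}

\title[A short proof of a formula for the Wasserstein distance]{A short proof of the Carrillo--Gwiazda--Skrzeczkowski formula for nonlinear continuity equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carrillo, Gwiazda and Skrzeczkowski bounded the $p$-Wasserstein distance between solutions of two nonlinear continuity equations, one of which generates a Lipschitz semigroup, by the difference of the two velocities along a single solution. We give a short proof of their theorem, for all $p\in[1,\infty)$, on the whole space, on the torus and on bounded domains. One Euler step along the characteristics replaces the auxiliary continuity equation, the Trotter--Kato estimate and the Benamou--Brenier formula of the original argument. The proof also needs fewer assumptions: neither pointwise boundary conditions on the velocities nor absolute continuity in time is used.
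\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation.}
Let $\mu_t$ and $\nu_t$, $t\in[0,T]$, be probability densities evolving according to
\begin{align}
\partial_t \mu + \DIV(\mu \, \bvmu[\mu]) &= 0, \label{eq:mu}\\
\partial_t \nu + \DIV(\nu \, \bvnu[\nu]) &= 0. \label{eq:nu}
\end{align}
Each velocity may depend on the density locally, as in the porous medium equation, or nonlocally, as in the aggregation equation. The domain $\Omega$ is $\Rd$, the torus $R\,\Td=\Rd/(2R\,\mathbb{Z})^d$ with its geodesic distance, or a smooth bounded domain of $\Rd$ with no-flux boundary conditions. As usual, a solution of $\partial_t\rho+\DIV(\rho\,\bv)=0$ is a narrowly continuous curve of probability measures on $\Omega$ such that
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_\Omega (\partial_t\zeta+\bv_t\cdot\nabla\zeta)\diff\rho_t\diff t=0
\qquad\text{for all }\zeta\in C_c^\infty((0,T)\times\overline\Omega).
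\end{equation}
The no-flux condition is expressed by the fact that $\zeta$ need not vanish on $\partial\Omega$. We fix $p\in[1,\infty)$ and write $\mathcal{P}_p(\Omega)$ for the probability measures with finite $p$-th moment. The distance $\W(\rho,\sigma)$ is the infimum of $\|x-y\|_{L^p(\pi)}$ over all couplings $\pi$ of $\rho$ and $\sigma$.

The classical way to compare two continuity equations, going back to Dobrushin \cite{Dobrushin}, is to couple their characteristics and apply Gr\"onwall's inequality; see \cite[Proposition 2]{PR}, and \cite[Lemma 5.2]{FK} for a related estimate. Such bounds contain the Lipschitz constant of a velocity field, which is typically out of control for degenerate diffusions and in singular limits. Carrillo, Gwiazda and Skrzeczkowski \cite[Theorem 1.6]{CGS} found a bound on $\W(\mu_t,\nu_t)$ that contains only the Lipschitz constant of the \emph{semigroup} of \eqref{eq:nu} and the residual
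\begin{equation}\label{eq:r}
r(s):=\left(\int_\Omega\big|\bvnu[\mu_s]-\bvmu[\mu_s]\big|^p\diff\mu_s\right)^{1/p}.
\end{equation}
They deduced that solutions of the porous medium equation are Lipschitz continuous in the exponent, and recovered the rate of convergence in the mesa problem. Our purpose is to give a short proof of this general formula. Its companion for $2$-Wasserstein gradient flows, \cite[Theorem 1.2]{CGS}, has different hypotheses and an independent, short proof, and we do not revisit it.

\subsection{The main result.}\label{subsect:main}
We start with the assumptions. The first concerns the semigroup of \eqref{eq:nu}.

\begin{Ass}\label{ass:semigroup}
There are a set $\mathcal{A}\subset\mathcal{P}_p(\Omega)\cap L^1(\Omega)$ and maps $\Sg_t:\mathcal{A}\to\mathcal{A}$, $t\in[0,T]$, such that $\Sg_0$ is the identity, $\Sg_{t+s}=\Sg_t\circ\Sg_s$ for $t+s\le T$, and every curve $t\mapsto\Sg_t\rho$ is a $\W$-continuous solution of \eqref{eq:nu}. For some continuous $K:[0,T]\to(0,\infty)$,
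\begin{equation}\label{eq:K}
\W(\Sg_t\rho,\Sg_t\sigma)\le K(t)\,\W(\rho,\sigma)\qquad\text{for all }\rho,\sigma\in\mathcal{A}.
\end{equation}
\end{Ass}

The second is qualitative, and none of the bounds in it has to be uniform in $s$. We write $\|\bv\|_{\BL(\Omega)}=\|\bv\|_{L^\infty(\Omega)}+\Lip(\bv)$ for the bounded Lipschitz norm.

\begin{Ass}\label{ass:regularity}
The curve $\mu:[0,T]\to\mathcal{A}$ is a $\W$-continuous solution of \eqref{eq:mu}. For each $s\in[0,T)$ there is $h_0>0$ such that
\begin{equation}\label{eq:abf}
\ba_\tau:=\bvmu[\mu_{s+\tau}],\qquad \bb_\tau:=\bvnu[\Sg_\tau\mu_s],\qquad f_\tau:=|\ba_\tau-\bb_\tau|^p
\end{equation}
have the following properties:
\begin{enumerate}[label=($\mathrm{A}_{\arabic*}$)]
\item\label{A1} $\ba,\bb\in L^2(0,h_0;\BL(\Omega))$,
\item\label{A2} $f_0\in L^\infty(\Omega)$, $f\in L^\infty((0,h_0)\times\Omega)$ and, for every compact $Q\subset\overline\Omega$,
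$$
\lim_{h\to0^+}\ \esssup_{0\le\tau\le h}\|f_\tau-f_0\|_{L^\infty(Q)}=0.
$$
\end{enumerate}
\end{Ass}

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass:semigroup} and \ref{ass:regularity} hold, let $\nu_0\in\mathcal{A}$ and $\nu_t=\Sg_t\nu_0$. Then, for all $t\in[0,T]$,
\begin{equation}\label{eq:main}
\W(\mu_t,\nu_t)\le K(t)\,\W(\mu_0,\nu_0)+\int_0^tK(t-s)\left(\int_\Omega\big|\bvnu[\mu_s]-\bvmu[\mu_s]\big|^p\diff\mu_s\right)^{1/p}\diff s.
\end{equation}
\end{thm}

We do not assume that $r$ is measurable. If it is not, \eqref{eq:main} holds with the lower integral.

Theorem \ref{thm:main} contains \cite[Theorem 1.6]{CGS}, which is \eqref{eq:main} for $\mu_0=\nu_0$ under \cite[Assumptions 1.3--1.5]{CGS}. There, \eqref{eq:mu} and \eqref{eq:nu} generate semigroups with absolutely continuous trajectories on sets $\mathcal{A}_1\subset\mathcal{A}_2$, the second semigroup satisfies \eqref{eq:K}, and $\mu_0\in\mathcal{A}_1$. Thus Assumption \ref{ass:semigroup} holds with $\mathcal{A}=\mathcal{A}_2$. Since $\tau\mapsto\mu_{s+\tau}$ is the solution of \eqref{eq:mu} starting from $\mu_s\in\mathcal{A}_1$, the conditions of \cite[Assumption 1.3]{CGS} apply to the fields \eqref{eq:abf}. Condition \gen{2} there is \ref{A1} with $L^{2+\delta}$ in place of $L^2$, and \gen{3}--\gen{4} contain \ref{A2}. We do not need $\delta>0$, the continuity in \gen{3}, the pointwise boundary conditions \gen{5}, absolute continuity in time, or well-posedness of \eqref{eq:mu}.

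Let us compare the proofs. In both, the heart of the matter is the local estimate
\begin{equation}\label{eq:local}
\limsup_{h\to0^+}\frac{\W(\mu_{s+h},\Sg_h\mu_s)}{h}\le r(s).
\end{equation}
The proof in \cite{CGS}, which is the only one we know of, transports $\mu_{s+h}$ by a third continuity equation with velocity $\bb-\ba$. A Trotter--Kato estimate shows that the resulting curve ends close to $\Sg_h\mu_s$, and the Benamou--Brenier formula bounds its length. One then has to pass to the limit in integrals against measures that depend on both $\tau$ and $h$, which requires uniform moment bounds and moduli of continuity. Condition \gen{5} keeps the third flow inside $\Omega$.

We use instead that $\mu_{s+h}$ and $\Sg_h\mu_s$ are images of the same measure $\mu_s$. Up to an error $o(h)$, the two particles starting at $x$ separate by $\int_0^h(\ba_\tau-\bb_\tau)(x)\diff\tau$, where both fields are evaluated at the \emph{starting point}. No third curve is needed, and all integrals are taken against the fixed measure $\mu_s$.

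The tools are classical, and our contribution is to observe that they suffice. The coupling is that of \cite{Dobrushin,PR}. First-order expansions of curves of measures appear in \cite[Proposition 8.4.6]{AGS} and \cite{BF}, and our remainder is of the same type as the one in \cite[Proposition 2.1]{CGS}. As in \cite{CGS}, we pass from \eqref{eq:local} to \eqref{eq:main} with the comparison function from Bressan's error estimate \cite[Theorem 2.9]{Bressan}. However, since \eqref{eq:local} holds at every $s$, we only have to check that this function is continuous, rather than absolutely continuous.

\begin{rem}\label{rem:time}
The extension to time-dependent velocities anticipated in \cite[Remark 1.7]{CGS} requires only a change of notation. Suppose that \eqref{eq:nu} has solution operators $\Sg_{s,t}:\mathcal{A}\to\mathcal{A}$ from time $s$ to time $t$, with $\Sg_{u,t}\circ\Sg_{s,u}=\Sg_{s,t}$ and Lipschitz constants $K(s,t)$, and that $K(s,t)$ and each $\Sg_{s,t}\rho$ are continuous in $(s,t)$. Let Assumption \ref{ass:regularity} hold for the velocities of $\tau\mapsto\mu_{s+\tau}$ and $\tau\mapsto\Sg_{s,s+\tau}\mu_s$. With $\Sg_{s,t}$ in place of $\Sg_{t-s}$, the proof below gives \eqref{eq:main} with $K(0,t)$ and $K(s,t)$ in place of $K(t)$ and $K(t-s)$.
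\end{rem}

\subsection{Structure of the paper.}
Section \ref{sect:proof} contains the proof of Theorem \ref{thm:main}. It uses two textbook facts, which we record in the appendices for completeness: a function can be bounded by integrating its Dini derivative (Appendix \ref{app:dini}), and a continuity equation with a Lipschitz velocity is solved by characteristics (Appendix \ref{app:ce}). No result of \cite{CGS} is used.

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

\subsection{An Euler type estimate}

\begin{proposition}\label{prop:euler}
Let $\alpha,\beta:[0,h]\to\mathcal{P}_p(\Omega)$ solve the continuity equations with velocities $\ba,\bb\in L^2(0,h;\BL(\Omega))$, respectively, and let $\alpha_0=\beta_0=\rho$. Then
\begin{equation}\label{eq:euler}
\frac{\W(\alpha_h,\beta_h)}{h}\le\frac1h\int_0^h\|\ba_\tau-\bb_\tau\|_{L^p(\rho)}\diff\tau
+d\int_0^h\Big(\|\ba_\tau\|_{\BL(\Omega)}^2+\|\bb_\tau\|_{\BL(\Omega)}^2\Big)\diff\tau.
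\end{equation}
\end{proposition}

\begin{proof}
Extend $\ba$ and $\bb$ to $\Rd$ as in Lemma \ref{lem:char}, which increases their norms by a factor of at most $\sqrt d$, and let $X$ and $Y$ be their flows. Since $X_\tau(x)=x+\int_0^\tau\ba_u(X_u(x))\diff u$, we have
\begin{align*}
\Big|X_h(x)-x-\int_0^h\ba_\tau(x)\diff\tau\Big|
&\le\int_0^h\Lip(\ba_\tau)\,|X_\tau(x)-x|\diff\tau\\
&\le\Big(\int_0^h\|\ba_\tau\|_{\BL(\Rd)}\diff\tau\Big)^2
\le d\,h\int_0^h\|\ba_\tau\|^2_{\BL(\Omega)}\diff\tau.
\end{align*}
The same holds for $Y$ and $\bb$. Hence, for $x\in\Omega$,
$$
|X_h(x)-Y_h(x)|\le\int_0^h|\ba_\tau(x)-\bb_\tau(x)|\diff\tau
+d\,h\int_0^h\Big(\|\ba_\tau\|_{\BL(\Omega)}^2+\|\bb_\tau\|_{\BL(\Omega)}^2\Big)\diff\tau.
$$
By Lemma \ref{lem:char}, $(X_h,Y_h)_\#\rho$ is a coupling of $\alpha_h$ and $\beta_h$, so $\W(\alpha_h,\beta_h)\le\|X_h-Y_h\|_{L^p(\rho)}$. (On the torus the coupling is taken modulo $2R$, which does not increase distances.) Minkowski's inequality gives \eqref{eq:euler}.
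\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\leavevmode

\smallskip
\noindent\underline{Step 1: The local estimate.} Fix $s\in[0,T)$ and let $\ba$, $\bb$, $f$ be given by \eqref{eq:abf}. We apply Proposition \ref{prop:euler} to $\alpha_\tau=\mu_{s+\tau}$, $\beta_\tau=\Sg_\tau\mu_s$ and $\rho=\mu_s$, and let $h\to0^+$. The last term of \eqref{eq:euler} tends to $0$ by \ref{A1}. If $M$ is a bound for $f_0$ and $f$ in \ref{A2}, then for every compact $Q\subset\overline\Omega$ and a.e.\ $\tau\in(0,h_0)$,
$$
\Big|\,\|\ba_\tau-\bb_\tau\|_{L^p(\mu_s)}^p-r(s)^p\Big|
=\Big|\int_\Omega(f_\tau-f_0)\diff\mu_s\Big|
\le\|f_\tau-f_0\|_{L^\infty(Q)}+M\mu_s(\Omega\setminus Q).
$$
Choosing first $Q$ large and then $h$ small, we make the right-hand side as small as we wish for a.e.\ $\tau\in(0,h)$. So the average in \eqref{eq:euler} tends to $r(s)$, which is finite. This proves \eqref{eq:local} for every $s\in[0,T)$.

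\medskip
\noindent\underline{Step 2: Integration in time.} Fix $t\in(0,T]$ and put $\Phi(s):=\W(\Sg_{t-s}\mu_s,\nu_t)$ for $s\in[0,t]$. Then $\Phi(t)=\W(\mu_t,\nu_t)$ and $\Phi(0)\le K(t)\,\W(\mu_0,\nu_0)$. The function $\Phi$ is continuous because, as $u\to s$,
$$
|\Phi(u)-\Phi(s)|\le K(t-u)\,\W(\mu_u,\mu_s)+\W(\Sg_{t-u}\mu_s,\Sg_{t-s}\mu_s)\to0.
$$
For $0\le s<s+h\le t$, the triangle inequality, the semigroup property and \eqref{eq:K} give
$$
\Phi(s+h)-\Phi(s)\le\W(\Sg_{t-s-h}\,\mu_{s+h},\Sg_{t-s-h}\,\Sg_h\mu_s)\le K(t-s-h)\,\W(\mu_{s+h},\Sg_h\mu_s).
$$
By \eqref{eq:local} and the continuity of $K$,
$$
D^+\Phi(s):=\limsup_{h\to0^+}\frac{\Phi(s+h)-\Phi(s)}{h}\le K(t-s)\,r(s)<\infty\qquad\text{for every }s\in[0,t).
$$
Lemma \ref{lem:dini} yields $\Phi(t)\le\Phi(0)+\int_0^tK(t-s)\,r(s)\diff s$, and \eqref{eq:main} follows. \qed

\appendix

\section{Dini derivatives}\label{app:dini}

The next lemma is a one-sided form of \cite[Theorem 7.21]{Rudin}, with essentially the same proof. It rests on the Vitali--Carath\'eodory theorem \cite[Theorem 2.25]{Rudin}: a real integrable function on an interval has lower semicontinuous majorants whose integrals are arbitrarily close to its own.

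\begin{lem}\label{lem:dini}
Let $\Phi\in C([0,t])$ satisfy $D^+\Phi(s)<\infty$ for every $s\in[0,t)$. Then $g:=\max(D^+\Phi,0)$ is Borel measurable and $\Phi(t)-\Phi(0)\le\int_0^tg(s)\diff s$.
\end{lem}

\begin{proof}
By continuity, the upper limit defining $D^+\Phi$ may be taken over rational $h$, so $g$ is Borel. We may assume that $g$ is integrable. Given $\eps>0$, take a lower semicontinuous $G\ge g$ with $\int_0^tG\le\int_0^tg+\eps$. The continuous function $\Psi(s)=\Phi(s)-\int_0^sG-\eps s$ satisfies
$$
D^+\Psi(s)\le g(s)-G(s)-\eps<0\qquad\text{for every }s\in[0,t).
$$
Its minimum over $[0,t]$ can therefore be attained only at $t$. Thus $\Psi(t)\le\Psi(0)$, and we let $\eps\to0$.
\end{proof}

\section{The continuity equation}\label{app:ce}

We use the method of characteristics in the following form, a special case of \cite[Proposition 8.1.8]{AGS}. \emph{If a narrowly continuous curve of probability measures $\rho_\tau$ on $\R^n$ solves the continuity equation with velocity $\bv\in L^1(0,h;\BL(\R^n))$, then}
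\begin{equation}\label{eq:char}
\rho_\tau=(X_\tau)_\#\rho_0\quad\text{for all }\tau\in[0,h],\qquad\text{where}\quad X_\tau(x)=x+\int_0^\tau\bv_u(X_u(x))\diff u.
\end{equation}
The other two domains reduce to this case.

\begin{lem}\label{lem:char}
Let $\rho_\tau$ solve the continuity equation on $[0,h]\times\Omega$ with velocity $\bv\in L^1(0,h;\BL(\Omega))$. Then $\bv$ has an extension to $\Rd$ such that $\|\bv_\tau\|_{\BL(\Rd)}\le\sqrt d\,\|\bv_\tau\|_{\BL(\Omega)}$ and \eqref{eq:char} holds, with $X_\tau$ taken modulo $2R$ if $\Omega=R\,\Td$.
\end{lem}

\begin{proof}
If $\Omega$ is a bounded domain, extend each component by the truncated McShane formula
$$
v^i_\tau(x):=\min\Big\{\|\bv_\tau\|_{L^\infty(\Omega)},\ \inf_{y\in\Omega\cap\mathbb{Q}^d}\big(v^i_\tau(y)+\Lip(\bv_\tau|_\Omega)\,|x-y|\big)\Big\},\qquad x\in\Rd.
$$
The extension is measurable in $(\tau,x)$ and satisfies the stated bound. By \eqref{eq:weak}, the curve $\rho_\tau$, extended by zero, solves the continuity equation on all of $\Rd$, so \eqref{eq:char} applies.

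If $\Omega=R\,\Td$, extend $\bv$ periodically and let $\iota:\Omega\to\R^{2d}$ be the embedding of the torus as a product of circles. Testing \eqref{eq:weak} with functions $\zeta(\tau,\iota(x))$ shows that $\iota_\#\rho_\tau$ solves the continuity equation on $\R^{2d}$ with velocity $(D\iota\,\bv_\tau)\circ\iota^{-1}$. This field belongs to $L^1(0,h;\BL(\iota(\Omega)))$, and we extend it to $\R^{2d}$ by McShane's formula. Its characteristic starting from $\iota(x)$ is $\iota(X_\tau(x))$. Hence \eqref{eq:char} in $\R^{2d}$ gives $\iota_\#\rho_\tau=(\iota\circ X_\tau)_\#\rho_0$, and we conclude because $\iota$ is injective.
\end{proof}

\end{document}
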